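\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Symp}{Symp}
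\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\FAut}{FAut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hf}{hf}

\title[Monodromy kernels for linear systems on Hirzebruch surfaces]{On the monodromy kernels of linear systems on Hirzebruch surfaces and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the kernels of the intrinsic, relative and embedded monodromy for all the linear systems $|2S+(n+g+1)F|$ of hyperelliptic curves of genus $g\ge2$ on the Hirzebruch surfaces $\bF_n$. Salter showed that the embedded monodromy is injective for $n=0$ and is not injective for $n=g$. We prove that it is injective for every $n\ne g$, and we identify the kernel when $n=g$. We also show that no amount of ampleness guarantees injectivity. It fails for curves of bidegree $(a,a)$ on $\bP^1\times\bP^1$ for all $a\ge2$, and more generally for the hypersurface sections of positive genus of every nonlinear smooth complete intersection surface.
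\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex. Let $L$ be a line bundle on a smooth projective surface $X$, let $U_L\subset|L|$ be the locus of smooth curves, and fix $C\in U_L$. Dolgachev and Libgober \cite{DL} proposed to study $\pi_1(U_L)$ through topological monodromy. Following Salter \cite{Sa}, we consider the \emph{intrinsic}, \emph{relative} and \emph{embedded} monodromy maps
\[
\rho_*:\pi_1(U_L)\to\Mod(C),\qquad \bar\eps_*:\pi_1(U_L)\to\pi_0(\Diff(X,C)),\qquad \eps_*:\pi_1(U_L)\to\pi_1(\Gr(C,X)).
\]
Here $\Gr(C,X)$ is the space of smooth submanifolds of $X$ diffeomorphic to $C$. Each map factors through the next, so $\ker\eps_*\le\ker\bar\eps_*\le\ker\rho_*$.

Let $\bF_n=\bP(\cO\oplus\cO(-n))$, with fiber $F$ and section $S$ of square $-n$. The smooth members of $|2S+(n+g+1)F|$ are hyperelliptic of genus $g$, and they form a space $U_{n,g}$ which is nonempty exactly when $n\le g+1$. Salter treated two values of $n$. For $n=0$ he computed all three kernels and found $\eps_*$ to be injective. For $n=g$ he computed $\ker\rho_*$ and showed that its image under $\eps_*$ is two-step nilpotent, so that $\eps_*$ is not injective; he determined the center of that image up to torsion. Our first result covers all $n$, torsion included, and shows that $n=g$ is an isolated exception.

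Write $\pi=\pi_1(C)$ and $H_1=H_1(C;\Z)$. Let $\Heis_k$ be the central extension of $H_1$ by $\Z$ whose commutator pairing is $k$ times the intersection form. Put $\Heis=\Heis_1$, and let $\Heis/n$ be its quotient by the subgroup $n\Z$ of the center. Let $A_n=\pi_1(\Aut_0(\bF_n))$, where $\Aut_0$ denotes the identity component. This group is $\Z$ for $n$ odd and $\Z\times\Z/2$ for $n>0$ even.

\begin{maintheorem}\label{main:all}
Let $g\ge2$ and $0\le n\le g+1$. The embedded monodromy $\eps_*:\pi_1(U_{n,g})\to\pi_1(\Gr(C,\bF_n))$ is injective if and only if $n\ne g$. The three kernels are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
 &\ker\rho_*&\ker\bar\eps_*&\ker\eps_*\\ \hline
n<g,\ n\text{ even}&\Heis\times(\Z/2)^2&\Z\times(\Z/2)^2&1\\
n<g,\ n\text{ odd}&\Heis_4&\Z&1\\
n=g&\text{a central extension of $\pi$ by $A_g$}&A_g\times[\pi,\pi]&\ker(\pi\to\Heis/g)\\
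n=g+1&A_{g+1}&A_{g+1}&1
\end{array}
\]
Here $\pi\to\Heis/g$ is a surjection lifting the abelianization map. Its kernel is free of infinite rank.
\end{maintheorem}

The exceptional system lies at the edge of the ample range, since it has degree one on $S$. One might therefore hope that $\eps_*$ is injective whenever $L$ is sufficiently ample. This is false, already on $\bF_0$. Say that a smooth surface $X\subset\bP^N$ \emph{degenerates to a node} if it can be deformed, through smooth surfaces in $\bP^N$, to a smooth fiber of a holomorphic family $\cX\subset\bP^N\times\Delta$ of the following kind: $\cX$ is smooth, and its projection to the disk $\Delta$ has a single critical point, which is nondegenerate and lies over $0$.

\begin{maintheorem}\label{main:node}
Let $X\subset\bP^N$ be a simply connected smooth surface that degenerates to a node and whose smooth hyperplane sections have positive genus. Then the kernel of the embedded monodromy of $|\cO_X(1)|$ contains a free group of infinite rank.

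In particular this holds for $|\cO_X(k)|$, for every nonlinear smooth complete intersection surface $X$ and every $k\ge1$, apart from the plane sections of a quadric. It holds for curves of bidegree $(a,a)$ on $\bF_0$ for every $a\ge2$.
\end{maintheorem}

The exception $n=g$ has a different cause, which is present in every gonality.

\begin{maintheorem}\label{main:line}
For all $n\ge2$ and $a\ge2$, the kernel of the embedded monodromy of the very ample system $|aS+(an+1)F|$ on $\bF_n$ contains a free group of infinite rank.
\end{maintheorem}

Theorem \ref{main:all} rests on the following computation. For $C$ hyperelliptic with involution $\iota$, let $\Sym^d(C)^\circ$ be the space of effective divisors of degree $d$ that contain no conjugate pair $p+\iota p$.

\begin{maintheorem}\label{main:sym}
For $g\ge2$ and $2\le d\le g+1$, there is an isomorphism $\pi_1(\Sym^d(C)^\circ)\cong\Heis/(g+1-d)$.
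\end{maintheorem}

\para{Ideas of proof}
The group $\ker\rho_*$ is the fundamental group of the space $E_C$ of holomorphic embeddings of a fixed $C$ in the given class. This space is a principal $\Aut_0(\bF_n)$-bundle over a locus in $\Pic^d(C)$, where $d=g+1-n$. We enlarge $E_C$ to a principal bundle $\cE$ over all of $\Pic^d(C)$, whose structure group consists of the fiberwise projective diffeomorphisms. One characteristic class computation shows that $\pi_1(\cE)$ injects into $\pi_1(\Gr(C,\bF_n))$. It then remains to compare $\pi_1(E_C)$ with $\pi_1(\cE)$. Once $d\ge2$, two points of a divisor can move independently, and the resulting commutation relations force the two groups to agree.

For Theorem \ref{main:node}, we use that a squared Dehn twist about a Lagrangian sphere in $X\setminus C$ is smoothly trivial, whereas Floer homology shows that two such squares can generate a free group. For Theorem \ref{main:line}, we use a curve whose nodes can be smoothed independently in the smooth category but not within the linear system.

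\para{Related work}
The closest work is \cite{Sa}. The case $n=0$ of Theorem \ref{main:all} is proved there, as are the description of $\ker\rho_*$ and the non-injectivity of $\eps_*$ for $n=g$. We take from it the idea of extending the family of embeddings over $\Pic^d(C)$, and our Lemma \ref{lemma:center} extends its Pontryagin class and parity obstructions \cite[\S\S5.2--5.3]{Sa}. The bundle description of $U_{n,g}$ goes back to Bergstr\"om and Zheng \cite{BZ}. The case $d=g+1$ of Theorem \ref{main:sym} follows from a theorem of Nori \cite[Corollary 2.9]{No}, as observed in \cite{Sa}. The group of fiberwise diffeomorphisms, and the position of $A_n$ in its fundamental group, were studied by Abreu and McDuff \cite{AM}; Lemma \ref{lemma:Gamma} is essentially contained in their work.

The use of Atiyah's simultaneous resolution \cite{At} to trivialize a squared Dehn twist is due to Kronheimer and Seidel \cite{Se2}. The Floer-theoretic inequality and the ping-pong argument in Section \ref{section:node} are Keating's \cite{Ke}. What we add there is the passage from these symplectomorphisms to loops in a linear system on a fixed surface. For the image of the intrinsic monodromy see \cite{BS}, and for the kernel of the homological monodromy see \cite{CT}.

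\para{Discussion}
Theorems \ref{main:node} and \ref{main:line} do not classify the non-hyperelliptic systems with injective embedded monodromy. Both use a sphere of self-intersection at most $-2$, and we have not been able to decide the case of plane curves of degree at least four. The other non-hyperelliptic systems on Hirzebruch surfaces also remain open.

\para{Organization of paper}
Section \ref{section:LES} collects formal facts about embedding spaces. Sections \ref{section:divisors} and \ref{section:universal} compute $\pi_1(E_C)$ and prove Theorem \ref{main:sym}. Theorems \ref{main:all}, \ref{main:node} and \ref{main:line} are proved in Sections \ref{section:all}, \ref{section:node} and \ref{section:line}. The last two sections are independent of Sections \ref{section:divisors}--\ref{section:all}.

\section{Loops of diffeomorphisms and loops of embeddings}\label{section:LES}

The maps $\Diff(X)\to\Gr(C,X)$ and $\Emb(C,X)\to\Gr(C,X)$ are fibrations over their images, with fibers $\Diff(X,C)$ and $\Diff(C)$; see \cite[Theorem 2.1]{Sa} and the references there. Let $\partial:\pi_1(\Gr(C,X))\to\pi_0(\Diff(X,C))$ be the connecting map of the first. By definition $\bar\eps_*=\partial\circ\eps_*$.

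\begin{lemma}\label{lemma:formal}
Let $i:C\to X$ be the inclusion, with $C$ of genus at least two.
\begin{enumerate}
\item The map $\pi_1(\Emb(C,X))\to\pi_1(\Gr(C,X))$ is injective.
\item The kernel of $\partial$ is the image of $\pi_1(\Diff(X))$, and it is central.
\item Let $\zeta$ be a loop in $\Diff(X)$ based at the identity, and let $N\to S^2$ be the $X$-bundle with clutching function $\zeta$. If $\zeta\circ i$ is null-homotopic in $\Emb(C,X)$, then there is a fiberwise embedding $C\times S^2\to N$ equal to $i$ on one fiber.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $\Diff_0(C)$ is contractible \cite{EE}. The first claim of (2) is exactness. If $C_t$ is any loop of submanifolds, the torus $(s,t)\mapsto\zeta_s(C_t)$ shows that it commutes with the loop $\zeta_s(C)$. For (3), use the constant embedding $i$ over one hemisphere and a smooth null-homotopy over the other.
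\end{proof}

\section{Embeddings of hyperelliptic curves and spaces of divisors}\label{section:divisors}

Until the end of Section \ref{section:all}, we fix $g\ge2$, an integer $0\le n\le g+1$, and a curve $C$ of genus $g$ with a double cover $h:C\to\bP^1$. We put
\[
d=g+1-n.
\]

\subsection{The space of holomorphic embeddings}
Projective bundles parametrize rank-one quotients. For $M\in\Pic^d(C)$, the bundle $h_*M$ has rank two and degree $-n$, and the evaluation map $h^*h_*M\to M$ defines an embedding $i_M:C\to\bP(h_*M)$ over $\bP^1$. Set
\[
F_C=\{M\in\Pic^d(C)\mid h_*M\cong\cO\oplus\cO(-n)\}.
\]
Let $E_C$ be the space of pairs $(M,\Phi)$ with $M\in F_C$ and $\Phi:\bP(h_*M)\to\bF_n$ a biholomorphism carrying ruling to ruling. It is a principal $\Aut_0(\bF_n)$-bundle over $F_C$.

\begin{proposition}[{\cite{BZ}; \cite[Lemma 3.1, Proposition 3.2]{Sa}}]\label{prop:bundle}
The classifying map from $U_{n,g}$ to the moduli orbifold of hyperelliptic curves is an orbifold fiber bundle with fiber $E_C$, where $(M,\Phi)$ corresponds to the embedding $\Phi\circ i_M$. Since the base is aspherical, $\ker\rho_*=\pi_1(E_C)$.
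\end{proposition}

The statement in \cite{Sa} assumes $n\le g$, so we check the case $n=g+1$, in which $F_C=\{\cO_C\}$. A smooth member of the system misses $S$, and so is a curve $w^2+2bw+c=0$ in the total space of $\cO(g+1)$. An embedding of $C$ thus consists of a degree two map to $\bP^1$, say with branch form $f$, and a section $w=\kappa\sqrt f-b$, where $\kappa\in\C^*$ and $b\in H^0(\cO(g+1))$. The group $\Aut(\bF_{g+1})$ permutes these choices simply transitively, and they can be made locally in families. This gives the proposition for $n=g+1$.

\begin{lemma}\label{lemma:AJ}
The Abel--Jacobi map restricts to a map $\Sym^d(C)^\circ\to F_C$ which is an isomorphism for $1\le n\le g$ and a $\bP^1$-bundle for $n=0$. In either case it induces an isomorphism on $\pi_1$.
\end{lemma}
\begin{proof}
If $M$ is effective, then $h_*M\cong\cO(a)\oplus\cO(-n-a)$ with $a\ge0$. If $a>0$, every section of $M$ lies in the first summand, and so vanishes on a fiber of $h$. If $a=0$, then $h^0(M\otimes h^*\cO(-1))=0$, and no nonzero section does. So $\Sym^d(C)^\circ$ is the full preimage of $F_C$. On $F_C$ the function $h^0(M)$ is constant, equal to $1$ if $n\ge1$ and to $2$ if $n=0$.
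\end{proof}

\subsection{Divisors without conjugate pairs}
The next result is the upper bound in Theorem \ref{main:sym}.

\begin{proposition}\label{prop:upper}
Let $2\le d\le g+1$ and $G=\pi_1(\Sym^d(C)^\circ)$. The Abel--Jacobi map $G\to H_1$ is surjective, and its kernel is generated by a central element $m$ with $m^n=1$.
\end{proposition}
\begin{proof}
The complement $Z$ of $\Sym^d(C)^\circ$ in $\Sym^d(C)$ is the image of $\bP^1\times\Sym^{d-2}(C)$, and so is an irreducible divisor. As $d\ge2$, we have $\pi_1(\Sym^d(C))=H_1$. Thus $G\to H_1$ is onto, and its kernel is normally generated by a meridian $m$ of $Z$. We must show that $m$ is central and that $m^n=1$.

\para{Step 1: One moving point generates}
Let $Y\subset C^d$ consist of the tuples whose images under $h$ are distinct and are not branch points. The map $\pi_1(Y/S_d)\to G$ is onto, because $Y/S_d$ is Zariski open. The group $\pi_1(Y/S_d)$ is generated by $\pi_1(Y)$ and by half-twists within one small disk, and these half-twists die in $G$. So $\pi_1(Y)\to G$ is onto.

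Take any basepoint $(p_1,\dots,p_d)\in Y$. Forgetting $p_i$ is a fiber bundle projection. Let $G_i\le G$ be the image of the fundamental group of its fiber; this is a normal subgroup. The fiber groups generate $\pi_1(Y)$ by induction on $d$, so the $G_i$ generate $G$. A path in $Y$ exchanging $p_i$ and $p_j$ conjugates $G_i$ to $G_j$. Hence every $G_i$ equals $G$. In particular, for each $i$, the group $G$ is generated by loops in which only $p_i$ moves, within $C\setminus\{\iota p_j\mid j\ne i\}$.

\para{Step 2: Centrality for $d\ge3$}
Fix general points $p_2,\dots,p_d$, let $B$ be a very small disk about $\iota p_2$, and place $p_1$ in $B\setminus\{\iota p_2\}$. A meridian $m$ is given by moving $p_1$ around $\iota p_2$ inside $B$. By Step 1, $G$ is generated by loops of $p_3$ in $C\setminus\{\iota p_j\mid j\ne3\}$. The only one of these punctures in the disk $\iota B$ is $\iota p_1$, so the loops can be pushed off $\iota B$. The motions of $p_1$ and $p_3$ can then be performed simultaneously, and so they commute.

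\para{Step 3: Centrality for $d=2$}
Draw a Jordan curve in $\bP^1$ through the branch points. The preimages of its arcs are $\iota$-invariant circles $c_i$, indexed by $i\in\Z/(2g+2)$, and $c_i$ meets $c_j$ only if $j\in\{i-1,i,i+1\}$. They cut $C$ into four open polygons $R,\iota R,R',\iota R'$. Each $c_i$ consists of an edge of $R$ and an edge $e_i$ of $\iota R$. The edges of $R'$ belong alternately to $R$ and to $\iota R$, and the same holds for $\iota R'$.

Base $G$ at $2p$, where $p\in R$. By Step 1, the map $q\mapsto q+p$ induces a surjection $\pi_1(C\setminus\{\iota p\},p)\to G$. Let $\gamma_i\subset R\cup c_i$ be the loop that leaves $p$ through $R$, traverses $e_i$ in the direction of the Jordan curve, and returns through $R$. Retract $C\setminus\{\iota p\}$ to $C\setminus\iota R$ and collapse $\overline R$. This shows that the $\gamma_i$ generate, and the two remaining faces give the relations
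\begin{equation}\label{eq:faces}
\gamma_1\gamma_3\cdots\gamma_{2g+1}=1=\gamma_2\gamma_4\cdots\gamma_{2g+2}.
\end{equation}
If $c_i\cap c_j=\emptyset$, then $\gamma_i$ is disjoint from $\iota\gamma_j$, and the torus $(s,t)\mapsto\gamma_i(s)+\gamma_j(t)$ misses $Z$. So in $G$,
\begin{equation}\label{eq:commute}
[\gamma_i,\gamma_j]=1\qquad\text{for }j\ne i\pm1.
\end{equation}

By \eqref{eq:faces} and \eqref{eq:commute}, each $\gamma_i$ commutes with $\gamma_{i-1}\gamma_{i+1}=\gamma_{i+1}\gamma_{i-1}$. Applying this to $\gamma_i$ and to $\gamma_{i+1}$ gives
\[
u_i:=\gamma_i\gamma_{i+1}\gamma_i^{-1}\gamma_{i+1}^{-1}
=\gamma_i\gamma_{i-1}^{-1}\gamma_i^{-1}\gamma_{i-1}
=\gamma_{i+2}^{-1}\gamma_{i+1}\gamma_{i+2}\gamma_{i+1}^{-1}.
\]
By the second expression, $u_i$ commutes with $\gamma_j$ for $j\notin\{i-2,\dots,i+1\}$. By the third, it does so for $j\notin\{i,\dots,i+3\}$. Since $2g+2\ge6$, this covers every $j\ne i,i+1$. The remaining two generators are words in the others by \eqref{eq:faces}. So each $u_i$ is central, and hence $[G,G]$ is central. Finally, $m$ is the image of a loop around the puncture $\iota p$, which is a product of commutators.

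\para{Step 4: The order of $m$}
Fix general $p_3,\dots,p_d$, and let $P\cong\bP^1$ be the curve of divisors $q+\iota q+p_3+\dots+p_d$. The pullback of $Z$ to $C^d$ is $\sum_{i<j}Z_{ij}$, where $Z_{ij}$ is the locus on which the $i$th and $j$th coordinates are conjugate. Restrict to the curve $q\mapsto(q,\iota q,p_3,\dots,p_d)$, which covers $P$ twice. The degree of $Z_{12}$ is the self-intersection $2-2g$ of the graph of $\iota$. For $j\ge3$, both $Z_{1j}$ and $Z_{2j}$ have degree $1$, and the remaining terms have degree $0$. Thus
\[
Z\cdot P=\tfrac12\bigl(2-2g+2(d-2)\bigr)=-n.
\]
Perturb the sphere $P$ to be transverse to $Z$. It then expresses $1$ as a product of conjugates of $m^{\pm1}$ with exponent sum $-n$. As $m$ is central, $m^n=1$.
\end{proof}

\section{The smooth universal family and its structure group}\label{section:universal}

\subsection{Fiberwise projective diffeomorphisms}
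Call a diffeomorphism between $\bP^1$-bundles over $\bP^1$ \emph{projective} if it covers an automorphism of the base and is holomorphic on each fiber. Let $\cD$ be the group of projective diffeomorphisms of $\bF_n$. Both $\cD$ and its subgroup $\Aut_0(\bF_n)$ surject onto $\PGL_2(\C)$; denote the kernels by $\cG$ and $\FAut(\bF_n)$. The group $\cG$ is the gauge group of a smooth $\PGL_2(\C)$-bundle over $S^2$. It is connected, because $\PGL_2(\C)$ is connected and has trivial $\pi_2$. Hence $\cD$ is connected. Put
\[
\Gamma=\pi_1(\cD),
\]
written additively. There is an exact sequence
\begin{equation}\label{eq:Gamma}
0\to\pi_1(\cG)\to\Gamma\to\pi_1(\PGL_2(\C))=\Z/2\to0.
\end{equation}

Let $\Sigma$ be a closed oriented surface, and let $y,t\in H^2(\bP^1\times\Sigma;\Z)$ be the orientation classes of the two factors. A $\cG$-bundle over $\Sigma$ is a smooth $\PGL_2(\C)$-bundle over $\bP^1\times\Sigma$ that restricts to $\bF_n$ on each copy of $\bP^1$. Since $H^3(\bP^1\times\Sigma;\Z)$ is torsion-free, it has the form $\bP(W)$, where $W$ has rank two and $c_1(W)=-ny+kt$. We attach to it the invariants
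\begin{equation}\label{eq:invariants}
(k\bmod2,\ p),\qquad\text{where}\quad c_1(W)^2-4c_2(W)=p\,yt.
\end{equation}
These are the values of $w_2$ on $\Sigma$ and of $p_1$ on $\bP^1\times\Sigma$ for the associated $\mathrm{SO}(3)$-bundle, so for $\Sigma=S^2$ they are additive in the clutching class. Rank two complex bundles on a closed oriented $4$-manifold are classified by $c_1$ and $c_2$, and all values occur. Twisting $W$ by a line bundle from $\Sigma$ changes $k$ by any even number. Therefore \eqref{eq:invariants} gives an isomorphism
\begin{equation}\label{eq:piG}
\pi_1(\cG)\cong\{(k,p)\in\Z/2\times\Z\mid p\equiv2nk\bmod4\}.
\end{equation}
Let $z\in\pi_1(\cG)$ be the element $(0,4)$. It has infinite order.

\begin{lemma}[Cf.\ {\cite[\S2]{AM}}]\label{lemma:Gamma}
The map $A_n\to\Gamma$ is injective. Its cokernel is generated by $z$ and is isomorphic to $\Z/n\Z$. If $n$ is even, then $\Gamma=\Z z\times(\Z/2)^2$. If $n$ is odd, then $\Gamma\cong\Z$ and $z$ is four times a generator.
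\end{lemma}
\begin{proof}
The group $\FAut(\bF_n)$ is $\C^{n+1}\rtimes\C^*$ for $n\ge1$ and $\PGL_2(\C)$ for $n=0$. Its fundamental group is $\Z$ or $\Z/2$ respectively, generated by the loop $v$ that rotates the summand $\cO(-n)$. For one orientation of $v$, the clutched bundle $W$ is the sum of a trivial line bundle and a line bundle of class $-ny-t$. So $v$ maps to $(1,2n)$ in \eqref{eq:piG}. Thus $\pi_1(\FAut(\bF_n))$ injects into $\pi_1(\cG)$, and the latter is generated by $z$ and $v$ with the single relation $2v=nz$. Comparing \eqref{eq:Gamma} with the corresponding sequence for $A_n$ proves the first two claims.

As a smooth $\PGL_2(\C)$-bundle, $\bF_n$ depends only on the parity of $n$, and hence so does the pair $(\Gamma,z)$. For $n=0$ the sequence \eqref{eq:Gamma} splits, and $\pi_1(\cG)=\Z z\times\Z/2$. For $n=1$ the first two claims give $\Gamma=A_1=\pi_1(\mathrm{GL}_2(\C))=\Z$, and $\Z z$ has index four by \eqref{eq:Gamma} and \eqref{eq:piG}.
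\end{proof}

\subsection{The family over the Picard variety}
Let $\mathcal L$ be a Poincar\'e bundle on $C\times\Pic^d(C)$, trivial on $\{p_0\}\times\Pic^d(C)$ for some $p_0$, and put $\cV=(h\times\mathrm{id})_*\mathcal L$. The fibers of $\bP(\cV)\to\Pic^d(C)$ are the surfaces $\bP(h_*M)$. Define
\[
\cE=\{(M,\Phi)\mid M\in\Pic^d(C),\ \Phi:\bP(h_*M)\to\bF_n\text{ a projective diffeomorphism}\},\qquad\Lambda=\pi_1(\cE).
\]
Then $\cE$ is a principal $\cD$-bundle over $\Pic^d(C)$ containing $E_C$. The formula $(M,\Phi)\mapsto\Phi\circ i_M$ extends $E_C\to\Emb(C,\bF_n)$ to a $\cD$-equivariant map on $\cE$. So the restriction of $\eps_*$ to $\ker\rho_*$ factors as
\begin{equation}\label{eq:factor}
\pi_1(E_C)\to\Lambda\to\pi_1(\Emb(C,\bF_n))\hookrightarrow\pi_1(\Gr(C,\bF_n)).
\end{equation}

\begin{lemma}\label{lemma:Lambda}
There is a central extension $1\to\Gamma\to\Lambda\to H_1\to1$ whose commutator pairing is $(\alpha,\beta)\mapsto\pair{\alpha,\beta}z$, up to an overall sign. Consequently $\Lambda\cong\Heis\times(\Z/2)^2$ for $n$ even, $\Lambda\cong\Heis_4$ for $n$ odd, and $\Lambda/A_n\cong\Heis/n$.
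\end{lemma}
\begin{proof}
The homotopy sequence of a principal bundle with connected structure group over an aspherical base is a central extension.

Let $\eta\in H^2(C)$ be the orientation class and $\theta$ the principal polarization. By \cite[VIII.2]{ACGH}, we have $\ch(\mathcal L)=1+d\eta+\gamma-\eta\theta$ with $\gamma\in H^1(C)\otimes H^1(\Pic^d(C))$. As in \cite[Lemma 4.7]{Sa}, Grothendieck--Riemann--Roch gives
\[
\ch(\cV)=(1-y)\bigl(2+(d+1-g)y-y\theta\bigr)=2-ny-y\theta.
\]
So $c_1(\cV)=-ny$ and $c_2(\cV)=y\theta$.

Given $\alpha,\beta\in H_1$, pull $\bP(\cV)$ back along the map $T^2\to\Pic^d(C)$ that they span. The class $\theta$ has degree $\pair{\alpha,\beta}$ on $T^2$, so we obtain a $\cG$-bundle with invariants $(0,-4\pair{\alpha,\beta})$. A trivialization over the $1$-skeleton lifts $\alpha$ and $\beta$ to $\Lambda$. It also exhibits the bundle as the pullback of a bundle on $S^2$ under the collapse map, and the clutching class of the latter is, up to sign, the commutator of the lifts. The collapse map preserves the invariants, so the formula follows from \eqref{eq:piG}.

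A central extension of a free abelian group is determined by its commutator pairing. The last assertions therefore follow from Lemma \ref{lemma:Gamma}.
\end{proof}

\begin{proposition}\label{prop:compare}
The group $\pi_1(E_C)$ is a central extension of $\pi_1(F_C)$ by $A_n$. The map $\pi_1(E_C)\to\Lambda$ is
\begin{enumerate}
\item an isomorphism if $n\le g-1$;
\item surjective if $n=g$, with kernel projecting isomorphically onto $\ker(\pi\to\Heis/g)$;
\item injective with image $A_{g+1}$ if $n=g+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The composite $A_n\to\pi_1(E_C)\to\Lambda$ is injective by Lemmas \ref{lemma:Gamma} and \ref{lemma:Lambda}. This proves the first sentence. It also shows that the kernel of $\pi_1(E_C)\to\Lambda$ projects isomorphically onto the kernel of the induced map
\[
\psi:\pi_1(F_C)\to\Lambda/A_n\cong\Heis/n.
\]
Note that $\psi$ lifts the natural map $\pi_1(F_C)\to H_1$.

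If $n=g+1$, then $F_C$ is a point, giving (3). If $n\le g$, then $\pi_1(F_C)$ surjects onto $H_1$. Since $z$ is a commutator of lifts of elements of $H_1$, the map $\psi$ is onto, and hence so is $\pi_1(E_C)\to\Lambda$. For $n=g$ we have $F_C\cong C$, giving (2). For $n\le g-1$, Lemma \ref{lemma:AJ} and Proposition \ref{prop:upper} show that the kernel of $\pi_1(F_C)\to H_1$ is a quotient of $\Z/n\Z$. It is mapped by $\psi$ onto $\Gamma/A_n\cong\Z/n\Z$, necessarily isomorphically. So $\psi$ is an isomorphism, giving (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:sym}]
Combine Lemma \ref{lemma:AJ} with the isomorphism $\psi$ just obtained for $n\le g-1$.
\end{proof}

\section{Theorem \ref*{main:all}: hyperelliptic linear systems on $\bF_n$}\label{section:all}

\subsection{Embedded monodromy detects the center}

\begin{lemma}\label{lemma:center}
The map $\Gamma\to\pi_1(\Emb(C,\bF_n))$ is injective.
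\end{lemma}
\begin{proof}
Let $\zeta$ lie in the kernel, and let $N\to S^2$ be the $\bF_n$-bundle it clutches. This factors as $N\to B\to S^2$, where $B$ is the $\bP^1$-bundle clutched by the image of $\zeta$ in $\pi_1(\PGL_2(\C))$. By Lemma \ref{lemma:formal}(3), there is a fiberwise embedding $I:C\times S^2\to N$. Write $H^2(C\times S^2;\Z)=\Z\eta\oplus\Z t$. We suppress pullbacks along projections, so that $I^*t=t$.

\para{Step 1: The base is trivial}
Suppose that $B$ is the nontrivial bundle. Then there is a class $y\in H^2(B;\Z)$ of degree one on the fibers with $y^2=yt$. As $C\cdot F=2$, we have $I^*y=2\eta+ct$ for some integer $c$. Pulling back $y^2=yt$ gives $4c=2$, which is impossible.

So $\zeta\in\pi_1(\cG)$, and $N=\bP(W)$ over $B=\bP^1\times S^2$. Let $(k,p)$ be the invariants of $\zeta$. The relation $y^2=0$ now forces $I^*y=2\eta$.

\para{Step 2: The vertical class}
Let $x=2c_1(\cO_N(1))-c_1(W)$, the Euler class of the vertical tangent bundle of $N\to B$. The classes $x,y,t$ form a basis of $H^2(N;\Q)$, and
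\[
x^2=p\,yt,\qquad y^2=t^2=0,\qquad\pair{xyt,[N]}=2.
\]
On $\bF_n$ the class $x$ is dual to $2S+nF$, which has degree $2g+2$ on $C$. Hence
\[
I^*x=(2g+2)\eta+qt
\]
for some integer $q$. Since $x\equiv c_1(W)\bmod2$, we have $q\equiv k\bmod2$. Pulling back $x^2=p\,yt$ gives $p=(2g+2)q$. By \eqref{eq:piG}, it remains to show that $q=0$.

\para{Step 3: The normal bundle}
Let $\delta\in H^2(N;\Q)$ be Poincar\'e dual to $I(C\times S^2)$. The classes $yt$, $xt$ and $xy$ take the values $2$, $2g+2$ and $2q$ on $C\times S^2$. Therefore
\[
\delta=x+(g+1)y+qt,
\]
and the normal bundle $\nu$ of $I$ has Euler class $e(\nu)=I^*\delta=(4g+4)\eta+2qt$.

The rational Pontryagin classes of $C\times S^2$ and of $B$ vanish. The splittings $I^*TN=T(C\times S^2)\oplus\nu$ and $TN=TB\oplus T_{N/B}$ thus give, respectively,
\[
I^*p_1(TN)=e(\nu)^2=16(g+1)q\,\eta t,\qquad I^*p_1(TN)=I^*x^2=4(g+1)q\,\eta t.
\]
So $q=0$.
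\end{proof}

\subsection{The three kernels}

\begin{proof}[Proof of Theorem \ref{main:all}]
Let $e:\Lambda\to\pi_1(\Gr(C,\bF_n))$ be the map in \eqref{eq:factor}. By Lemma \ref{lemma:center}, it is injective on $\Gamma$. If $\lambda\in\Lambda\setminus\Gamma$, then by Lemma \ref{lemma:Lambda} some commutator $[\lambda,\lambda']$ is a nonzero multiple of $z$. So $e(\lambda)$ is not central, and in particular is nontrivial. Thus $e$ is injective. By Lemma \ref{lemma:formal}(2), the same observation shows that $\partial e(\lambda)\ne1$. On the other hand, $\partial e$ vanishes on $\Gamma$, because $e(\Gamma)$ comes from loops of diffeomorphisms. So $\ker(\partial e)=\Gamma$.

Both $\ker\eps_*$ and $\ker\bar\eps_*$ lie in $\ker\rho_*=\pi_1(E_C)$. We conclude that
\[
\ker\eps_*=\ker\bigl(\pi_1(E_C)\to\Lambda\bigr),\qquad\ker\bar\eps_*=\ker\bigl(\pi_1(E_C)\to H_1\bigr).
\]
For $n\ne g$, the table now follows from Proposition \ref{prop:compare} and Lemmas \ref{lemma:Gamma} and \ref{lemma:Lambda}.

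For $n=g$, the group $\ker\bar\eps_*$ is a central extension of the free group $[\pi,\pi]$ by $A_g$, and hence is a product. The group $\ker\eps_*\cong\ker(\pi\to\Heis/g)$ is nontrivial, since $\pi$ is not nilpotent. A nontrivial normal subgroup of infinite index in $\pi$ is free of infinite rank.
\end{proof}

\section{Theorem \ref*{main:node}: surfaces that degenerate to a node}\label{section:node}

Let $X\subset\bP^N$ be a smooth surface, let $U$ be the space of hyperplanes transverse to $X$, and let $C$ be a smooth hyperplane section, of positive genus. We use the following facts from Lefschetz theory \cite{La}. The group $\pi_1(U)$ is generated by the loops around the singular members of any Lefschetz pencil through $C$. The corresponding thimbles generate $H_2(X,C;\Z)$. Their boundaries, the vanishing cycles, lie in a single monodromy orbit in $H_1(C;\Z)$ up to sign.

\subsection{Symplectic monodromy}
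Consider a smooth family of pairs $(X_b,C_b)$ as above, and give each $X_b$ the Fubini--Study form. The pullback of this form to the total space defines a connection with symplectic parallel transport. It can be made tangent to the family of curves by adding fiberwise Hamiltonian vector fields: take Hamiltonians that are supported near $C_b$, vanish on $C_b$, and have the required normal derivative. Symplectic connections tangent to the family of curves form a convex set. So the fundamental group of the base has a well-defined monodromy $\mu$ with values in $\pi_0(\Symp(X,C))$.

On $\pi_1(U)$, both $\mu$ and $\eps_*$ factor through $\pi_1(U_L)$, where $L=\cO_X(1)$. Free groups lift along surjections, so it will suffice to prove:
\begin{equation}\label{eq:goal}
\mu(\ker\eps_*)\text{ contains a free group of infinite rank, where }\ker\eps_*\le\pi_1(U).
\end{equation}

\begin{lemma}\label{lemma:deform}
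Property \eqref{eq:goal} is invariant under deformation of $X$ through smooth surfaces in $\bP^N$.
\end{lemma}
\begin{proof}
The property depends only on the image of $(\eps_*,\mu)$ in $\pi_1(\Gr(C,X))\times\pi_0(\Symp(X,C))$. This image is generated by finitely many loops in a Lefschetz pencil. On a nearby surface the same pencil is still Lefschetz, and the same loops still generate. Parallel transport identifies their images under $(\eps_*,\mu)$.
\end{proof}

The group $\pi_0(\Symp(X,C))$ acts on the isotopy classes of Lagrangian spheres in the affine surface $W=X\setminus C$, which is exhausted by Liouville domains. For such spheres $K,K'$, let $\hf(K,K')$ be the dimension of their Floer cohomology in $W$ over $\Z/2$. It is symmetric and isotopy invariant, with $\hf(K,K)=2$ and $\hf(K,K')\ge|K\cdot K'|$. Write $K\cong K'$ for isomorphism in the Fukaya category, and $\tau_K$ for the Dehn twist. We need two results.
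\begin{itemize}
\item If $K\cong K'$, then $[K]=[K']$ in $H_2(W;\Z/2)$. This is standard; see \cite[\S1.3]{PS}.
\item (Keating \cite[Proposition 7.4]{Ke}.) If $K\not\cong K_0$, $K\not\cong K_1$ and $|j|\ge2$, then
\begin{equation}\label{eq:keating}
\hf(\tau_K^jK_0,K_1)+\hf(K_0,K_1)\ge2\hf(K,K_0)\hf(K,K_1).
\end{equation}
\end{itemize}

\subsection{Embedded monodromy misses the squared twist}
Now let $X$ be as in Theorem \ref{main:node}. By Lemma \ref{lemma:deform}, we may assume that $X=X_{t_0}$ is a fiber of the degeneration $\cX\to\Delta$, with $t_0\ne0$ as small as we like. Let $\cU$ be the space of pairs $(t,H)$, where $H$ is a hyperplane transverse to $X_t$ that misses the node if $t=0$. Let $\cU^*$ be the part over $\Delta\setminus\{0\}$.

After shrinking $\Delta$, we can find $H_0$ with $\Delta\times\{H_0\}\subset\cU$, and Thom's isotopy lemma makes $\cU^*\to\Delta\setminus\{0\}$ a fiber bundle. Take $C=X\cap H_0$. Then
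\[
\pi_1(\cU^*)=\pi_1(U)\rtimes\pair r,
\]
where $r$ is the loop $(e^{i\vartheta}t_0,H_0)$.

\begin{lemma}\label{lemma:extend}
The map $\eps_*$ extends to a homomorphism $\pi_1(U)\rtimes\pair{r^2}\to\pi_1(\Gr(C,X))$ that kills $r^2$.
\end{lemma}
\begin{proof}
Make the base change $t=u^2$. The resulting threefold has a small resolution that maps submersively to the $u$-disk \cite{At}. By Ehresmann's theorem, this resolution is a smoothly trivial $X$-bundle. The curves parametrized by the pullback $\cU'$ of $\cU$ all miss the node, so they lift to the resolution. A trivialization therefore gives a continuous map $\cU'\to\Gr(C,X)$ extending $\eps$. The part of $\cU'$ over $u\ne0$ has fundamental group $\pi_1(U)\rtimes\pair{r^2}$, and $r^2$ bounds the disk $\{H=H_0\}$ in $\cU'$.
\end{proof}

\subsection{Symplectic monodromy detects a free group}
Over $\Delta\times\{H_0\}$, the modification of the connection described above changes the closed $2$-form on $\cX$ by an exact form supported away from the node. So $\cX\to\Delta$ is a symplectic Lefschetz fibration whose parallel transport preserves the curves. Its vanishing cycle is a Lagrangian sphere $V\subset W$, and the symplectic Picard--Lefschetz theorem (\cite[Proposition 1.15]{Se1}, \cite[\S1c]{Se2}) gives
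\[
\mu(r)=\tau_V.
\]
This equality holds in $\pi_0(\Symp(X,C))$, and not only in $\pi_0(\Symp(X))$. Indeed, the isotopy is obtained by making the $2$-form standard near the node, using radial parallel transport to write the monodromy on $X\setminus V$ as a Hamiltonian flow, and scaling the Hamiltonian to zero outside a small neighborhood of $V$. Here the flow is tangent to $C$ and the neighborhood misses $C$, so each step preserves $C$.

\begin{lemma}\label{lemma:move}
There is $\phi\in\pi_1(U)$ such that $V'=\mu(\phi)(V)$ and $V$ have different classes in $H_2(W;\Z/2)$.
\end{lemma}
\begin{proof}
Since $V\cdot V=-2$, the class $[V]\in H_2(X;\Z)$ is not divisible by two. We now work with $\Z/2$ coefficients. By Poincar\'e duality, $V$ pairs nontrivially with some class in $H_2(X)$. The image of that class in $H_2(X,C)$ is a sum of thimbles, so some thimble $D$ has $V\cdot D=1$.

As $X$ is simply connected, $H_2(X,C)\to H_1(C)$ is onto. So the vanishing cycles span $H_1(C)\ne0$, and since they form one orbit, they are all nonzero. We can therefore choose $R\in H_2(X,C)$ with $\pair{\partial R,\partial D}=1$.

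Let $\phi$ be the loop corresponding to $D$. As a diffeomorphism of the pair, $\mu(\phi)$ is isotopic to a map $f$ that is supported in a Milnor ball $B$ and restricts on $C$ to the Dehn twist about $\partial D$. The group $H_2(B,B\cap C)$ is generated by $D$, so $f_*R-R$ is a multiple of $D$. Taking boundaries shows that $f_*R=R+D$. Hence $V'\cdot f_*R=V\cdot R$, whereas $V\cdot f_*R=V\cdot R+1$.
\end{proof}

\begin{lemma}\label{lemma:free}
The elements $\mu(r^2)=\tau_V^2$ and $\mu(\phi r^2\phi^{-1})=\tau_{V'}^2$ generate a free subgroup of rank two in $\pi_0(\Symp(X,C))$.
\end{lemma}
\begin{proof}
Let $\mathcal K$ be the set of isotopy classes of Lagrangian spheres in $W$ whose class in $H_2(X;\Z)$ is $\pm[V]$. The map $\mu(\phi)$ acts trivially on $H_2(X;\Z)$. So $V'\in\mathcal K$, and both twists preserve $\mathcal K$. Any two members of $\mathcal K$ have intersection number $\pm2$, and hence $\hf\ge2$. Put $b=\hf(V,V')\ge2$. By Lemma \ref{lemma:move}, $V\not\cong V'$. Consider the disjoint sets
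\[
P=\{K\in\mathcal K\mid\hf(K,V)>\hf(K,V')\},\qquad P'=\{K\in\mathcal K\mid\hf(K,V')>\hf(K,V)\}.
\]

Let $K\in P$. Then $K\not\cong V$, because $\hf(V,V)=2\le b$. For $|j|\ge2$, inequality \eqref{eq:keating} gives
\[
\hf(\tau_V^jK,V')\ge2b\hf(K,V)-\hf(K,V')>\hf(K,V)=\hf(\tau_V^jK,V).
\]
So every nonzero power of $\tau_V^2$ sends $P$ into $P'$. Symmetrically, every nonzero power of $\tau_{V'}^2$ sends $P'$ into $P$. Finally $P$ is nonempty, since \eqref{eq:keating} gives
\[
\hf(\tau_{V'}^2V,V)\ge2b^2-2>b=\hf(\tau_{V'}^2V,V').
\]
The ping-pong lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:node}]
By Lemma \ref{lemma:free}, the subgroup $Q=\pair{r^2,\phi r^2\phi^{-1}}$ of $\pi_1(\cU^*)$ is free of rank two, and $\mu$ is injective on it. The extension of $\eps_*$ in Lemma \ref{lemma:extend} kills $Q$. The commutator subgroup $[Q,Q]$ is free of infinite rank and lies in $\pi_1(U)$. This proves \eqref{eq:goal}, and so the first assertion.

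Smooth complete intersection surfaces are simply connected, and those of a given multidegree form a connected family. A general nonlinear one belongs to a Lefschetz pencil of hypersurface sections, of degree at least two, of a smooth threefold. Such a pencil has singular members. So these surfaces degenerate to a node, and they still do after the $k$th Veronese embedding. By adjunction, the curves in $|\cO_X(k)|$ have positive genus unless $X$ is a quadric and $k=1$. On the quadric $\bF_0$, the system $|\cO_X(a)|$ consists of the curves of bidegree $(a,a)$.
\end{proof}

\section{Theorem \ref*{main:line}: linear systems of degree one on the negative section}\label{section:line}

\begin{proof}[Proof of Theorem \ref{main:line}]
Let $L=\cO(aS+(an+1)F)$, so that $L\cdot S=1$. The bundle $L(-S)$ is very ample and has degree $n+1$ on $S$. So $L$ has a section $s_0$ with divisor $S+C'$, where $C'$ is smooth and connected and meets $S$ transversely at points $q_0,\dots,q_n$.

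\para{Step 1: Smoothing the nodes}
Let $\cS$ be the space of $C^\infty$ sections of $L$ that vanish at none of the $q_i$. Evaluation at these points is a homotopy equivalence $\cS\to(\C^*)^{n+1}$, so $\pi_1(\cS)$ is abelian.

For $\sigma$ in a compact subset of $\cS$ and all sufficiently small $\delta>0$, the section $s_0+\delta\sigma$ is transverse to zero. This is clear away from the nodes. Near a node, write $s_0=uv$ in local coordinates. On the zero set we have $|uv|\ge c\delta$ for a uniform $c>0$, so the complex-linear map $ds_0$ has norm at least $\sqrt{c\delta}$. This dominates $\delta\,d\sigma$. Denote the zero set by $C_\sigma$. A compact family in $\cS$ thus gives a family in $\Gr(C,\bF_n)$, whose homotopy class does not depend on the small number $\delta$.

\para{Step 2: Elements of the kernel}
Choose a coordinate $w$ on $S$ with $w(q_0)=\infty$. Since $L$ is very ample, it has holomorphic sections $s_1,s_2$ with $s_1/s_2=w$ on $S$. Let $P\subset S$ be the complement of small open disks about the $q_i$, so that $Q=\pi_1(P)$ is free of rank $n\ge2$. For $\lambda\in P$, put $\sigma_\lambda=s_1-\lambda s_2\in\cS$. The curves $C_{\sigma_\lambda}$ define a map $P\to U_L$, and hence a homomorphism $j:Q\to\pi_1(U_L)$. By Step 1, $j([Q,Q])\le\ker\eps_*$. As $[Q,Q]$ is free of infinite rank, it remains to show that $j$ is injective on it.

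\para{Step 3: The marked point}
Every member of $U_L$ meets $S$ in exactly one point. So $\pi_1(U_L)$ has a monodromy valued in the mapping class group of a surface with one marked point. On $C_{\sigma_\lambda}$ the marked point is $\lambda$.

Let $\lambda(t)$ represent a nontrivial element of $[Q,Q]$. Choose a smooth function $\chi$ on $\bF_n$ equal to $1$ near the $q_i$ and to $0$ on $P$. The linear homotopy from $\sigma_{\lambda(t)}$ to $\chi\sigma_{\lambda(t)}$ stays in $\cS$ and consists of sections vanishing at $\lambda(t)$. It ends in the subspace of $\cS$ of sections vanishing on all of $P$. This subspace is also homotopy equivalent to $(\C^*)^{n+1}$, so the loop $\chi\sigma_{\lambda(t)}$ contracts within it to a constant $\sigma$. Throughout both homotopies, $\lambda(t)$ remains on the corresponding surface.

The pointed monodromy of $j(\lambda)$ is therefore conjugate to the push of the marked point along $\lambda$ in $P\subset C_\sigma$. The surface $C_\sigma$ is obtained by gluing $P$, along its $n+1\ge3$ boundary circles, to the complement of $n+1$ disks in $C'$. So $C_\sigma$ has genus at least two, and $\pi_1(P)$ injects into $\pi_1(C_\sigma)$. By the Birman exact sequence \cite[Theorem 4.6]{FM}, the point-push is nontrivial. Hence $j(\lambda)\ne1$.
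\end{proof}

\end{document}
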